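\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\let\eps=\varepsilon
\def\erre{{\bf R}}
\def\enne{{\bf N}}
\def\wto{\rightharpoonup}
\def\tauto{\overset{\tau}{\to}}
\def\VV{{\cal V}}
\def\XX{{\cal X}}
\def\GG{{\cal G}}
\def\EE{{\bf E}}
\def\ii{{\rm i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\def\Proof{\noindent{\bf Proof.\/} }
\def\Qed{\hfill$\Box$\medskip}
\def\head#1{\bigskip\noindent{\bf #1}}
\def\step#1{\smallskip\noindent{\it #1}}

\title{\bf Exact Limits of Pseudo-Monotone Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the flows $D_tu+\alpha_n(t,u)\ni h$ in a reflexive Banach space that is compactly
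embedded in a Hilbert space. The operators $\alpha_n$ are only assumed to be measurable, with
uniform coerciveness and growth of order $p\in{}]1,+\infty[$. We prove that the solution sets
converge along a subsequence, in the sense of Kuratowski, to the solution set of an inclusion
$D_tu+A(t,u,h)\ni h$. Thus no memory appears, but the limit operator may depend on the current
value of the source. This extends Visintin's theorem of structural compactness and stability,
which concerns semi-monotone operators in Hilbert spaces, and supplies its converse.

The dependence on the source cannot be removed. For semi-monotone operators with a prescribed
modulus in the nonmonotone variable, all limits are pseudo-monotone flows if and only if the
modulus vanishes at the origin. In $H^1_0(\Omega)$, every continuous, coercive and
pseudo-monotone law $A(u,h)$ of linear growth is the limit of semilinear heat flows.
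\end{abstract}

\noindent{\bf Keywords:}
Structural compactness, Pseudo-monotone operators, Evolutionary $\Gamma$-convergence,
$G$-convergence, Quasilinear parabolic PDEs.

\medskip
\noindent{\bf AMS Classification (2020):} 35K90, 47H05, 47J35, 49J45.

\section{Introduction}\label{intro}

\noindent
This paper strengthens the theorem of structural compactness and stability of Visintin
\cite[Theorem~8.2]{Vi}. We remove its structural hypotheses, and we describe the limit problem
exactly: its solutions are the limits of solutions of the perturbed problems, and no others.

\head{The problem.}
Let $V\subset H=H'\subset V'$ with compact and dense injections, and consider
\begin{equation}\label{Pn}
D_tu_n+\alpha_n(t,u_n)\ni h_n\quad\text{in $V'$, a.e.\ in }]0,T[,
\qquad u_n(0)=u^0_n .
\end{equation}
The data converge strongly, but no convergence of the operators is assumed. In \cite{Vi}, $V$ is
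a Hilbert space and the $\alpha_n$ are semi-monotone, equi-coercive and of linear growth. The
theorem there asserts that a subsequence of $\{u_n\}$ converges weakly to a solution of a flow
$D_tu+\alpha(u)\ni h$, where $\alpha$ is represented by a $\Gamma$-limit of functions of
Fitzpatrick type. It does not assert that $\alpha$ is pseudo-monotone, nor that the other
solutions of this flow are related to \eqref{Pn}.

The statement that one would like to have is that pseudo-monotone flows form a compact class
for the two-sided convergence of solution sets. We show that this is false, and we prove the
compactness theorem that replaces it.

\head{The limit flow.}
Let $V$ be a separable reflexive Banach space and $1<p<+\infty$. Let the $\alpha_n$ be measurable
multi-valued operators with uniform coerciveness and growth of order $p$. Neither monotonicity
nor continuity is required. Our main result, Theorem~\ref{main}, provides a subsequence,
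independent of the data, and a limit problem
\begin{equation}\label{P}
D_tu(t)+A(t,u(t),h(t))\ni h(t)\quad\text{in $V'$, a.e.\ in }]0,T[,
\qquad u(0)=u^0 .
\end{equation}
The solutions of \eqref{Pn} are relatively compact in $C^0([0,T];H)$, and their cluster points
solve \eqref{P}. Conversely, each solution of \eqref{P} is a limit of solutions of \eqref{Pn} for
suitable $h_n\to h$. If the $\alpha_n$ are autonomous, so is $A$.

\head{Dependence on the source.}
Two further theorems concern the last argument of $A$. Suppose first that
$\alpha_n(t,v)=\beta_n(t,v,v)$, where $\beta_n(t,z,\cdot)$ is maximal monotone and the
oscillation of $\beta_n$ in $z$ is bounded by a fixed modulus $\omega$. If $\omega(0+)=0$, the
limit is the flow of a pseudo-monotone operator $\alpha(t,v)$. If $\omega(0+)>0$, however small,
it need not be the flow of any operator $\alpha(t,v)$. This holds for every $V$ and every $p$
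(Theorem~\ref{thr}).

In infinite dimension the dependence on the source can be arbitrary. In the Hilbert set-up of
\cite{Vi}, under a mild spectral condition, every continuous pseudo-monotone law $A(v,h)$ with
the above bounds is a limit of autonomous semilinear flows (Theorem~\ref{univ}). For example,
flows that satisfy all the hypotheses of \cite{Vi} may converge to a problem which reads
$D_tu-\Delta u=-h$ for all small $h$. We do not obtain an intrinsic characterization of the
discontinuous laws that can occur as limits.

\head{Plan of work.}
Section~\ref{sec.set} fixes the set-up, and Section~\ref{sec.mod} shows how to glue and truncate
sequences of trajectories. In Section~\ref{sec.gamma} we prove a theorem of evolutionary
$\Gamma$-compactness, from which the main theorem is derived in Section~\ref{sec.main}.
Sections~\ref{sec.thr} and~\ref{sec.univ} contain Theorems~\ref{thr} and~\ref{univ}, and
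Section~\ref{sec.pde} gives applications to PDEs. The Appendix proves two essentially known
lemmas in the form that we need.

\head{Related literature.}
The variational approach to structural stability rests on the representation of Fitzpatrick
\cite{Fi}. It was developed in \cite{Vi13}, \cite{Vi21} for maximal monotone flows and in
\cite{Vi15}, \cite{Vi}, \cite{ViG} for nonmonotone ones. All our references to \cite{Vi} concern
its arXiv version. We do not use its $\Gamma$-compactness statement, whose topology needs a
correction; see Remarks~\ref{rem.gamma}.

Two-sided compactness theorems are classical in the theory of $G$-convergence. For linear
parabolic operators see \cite{ZKO}; for nonlinear ones see \cite{Pa}, \cite{Sv}, \cite{MPV}.
These results use monotonicity of the principal part and, when $u$ appears explicitly,
equi-continuity in $u$. Our convergence of solution sets is modelled on the graph convergence of
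\cite{CDD}. Tartar \cite{Ta} showed that memory may appear if $V=H=L^2(\Omega)$, so the
compactness of the injection cannot be dropped. It is also known that wiggly energies change the
relation between force and velocity \cite{ACJ}, \cite{DFM}, and force-dependent effective
dissipation appears in \cite{MMP}. The example in Theorem~\ref{thr}(ii) is such a wiggly energy.

Several of our tools are adapted from the calculus of variations: De Giorgi's localization and
slicing method \cite{Da}, Lipschitz truncation \cite{AF}, the decomposition lemma \cite{FMP}, and
the construction of integrands from local minimum problems \cite{BFM}. For integral
representation without continuity, in finite dimension, see \cite{Al}. The representative
function of Section~\ref{sec.thr} localizes a construction of \cite{BS}, \cite{Pe}.
Section~\ref{sec.univ} uses the idea of an observer from control theory \cite{Lu}.

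To our knowledge, the new contributions are: (i) a two-sided compactness theorem without any
monotonicity or continuity, with a limit that is local in time; (ii) the sharp condition on
$\omega$ under which the limit is a pseudo-monotone flow; (iii) the realization of arbitrary
continuous source-dependent laws.

\section{Flows and their graphs}\label{sec.set}

\noindent
In this section we define the classes of operators and the convergence of their flows.

\head{Trajectories.}
Throughout, $V\ne\{0\}$ is a real separable reflexive Banach space, $H$ is a Hilbert space, and
$V\subset H=H'\subset V'$ with compact and dense injections. The three norms are denoted by
$\|\cdot\|$, $|\cdot|$, $\|\cdot\|_*$. We fix $I={}]0,T[$, $p\in{}]1,+\infty[$ and $q=p/(p-1)$,
and set
\begin{gather*}
\pi(v,v^*)=\langle v^*,v\rangle,\qquad W(v,v^*)=\|v\|^p+\|v^*\|_*^q,\\
N(v,v^*,k)=W(v,v^*)+\|k\|_*^q,\\
\VV=\{u\in L^p(I;V): D_tu\in L^q(I;V')\},\qquad \XX=\VV\times L^q(I;V').
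\end{gather*}
Recall that $\VV\subset C^0([0,T];H)$ continuously, that $D_t|u|^2=2\langle D_tu,u\rangle$, and
that $\VV$ is compactly embedded in $L^2(I;H)$ and in $C^0([0,T];V')$. These facts follow from
\cite[Section~III.1]{Sh} and Ascoli's theorem.

For $x=(u,h)\in\XX$ we always write
\[
u^*=h-D_tu,\qquad jx=(u,u^*,h),
\]
and similarly when indices are present. We write $x_n\tauto x$ if $u_n\wto u$ in $\VV$ and
$h_n\to h$ in $L^q(I;V')$. In this case
\begin{equation}\label{divcurl}
\langle u_n^*,u_n\rangle=\langle h_n,u_n\rangle-\tfrac12D_t|u_n|^2\to\langle u^*,u\rangle
\qquad\text{in }{\cal D}'(I).
\end{equation}
If $\langle u^*,u\rangle\ge c_0W(u,u^*)-\rho$ with $c_0>0$, Young's inequality gives the energy
estimate
\begin{equation}\label{energy}
D_t|u|^2+c_0W(u,u^*)\le2\rho+C\|h\|_*^q,\qquad C=C(c_0,p).
\end{equation}

\head{Operators.}
Let $c>0$, and let $m:I\to[1,+\infty[$ be Borel and integrable. We denote by ${\cal A}(c,m)$ the
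class of the operators $\alpha:I\times V\to{\cal P}(V')$ with Borel graph and nonempty values
such that
\begin{equation}\label{C}
\langle v^*,v\rangle\ge c\,W(v,v^*)-m(t)
\end{equation}
whenever $v^*\in\alpha(t,v)$. This implies $\|v^*\|_*^q\le C(m(t)+\|v\|^p)$. Up to the values of
the constants, \eqref{C} is thus equivalent to the usual coerciveness and growth conditions.

A {\it source-dependent operator\/} is a mapping $A:I\times V\times V'\to{\cal P}(V')$ with Borel
graph; empty values are allowed. The {\it graph of its flow\/} is
\[
\GG(A)=\{(u,h)\in\XX: u^*(t)\in A(t,u(t),h(t))\text{ for a.e.\ }t\}.
\]
We call $A$ {\it pseudo-monotone\/} if its values are convex and, for each $t$,
\begin{equation}\label{PM}
\begin{split}
&v_l^*\in A(t,v_l,k_l),\quad v_l\wto v,\quad v_l^*\wto v^*,\quad k_l\to k,\quad
\limsup_l\,\langle v_l^*,v_l-v\rangle\le0\\
&\Rightarrow\qquad v^*\in A(t,v,k),\quad\langle v_l^*,v_l-v\rangle\to0 .
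\end{split}
\end{equation}
These definitions include the operators $\alpha(t,v)$. For them \eqref{PM} is the condition of
Browder and Hess \cite{BH}, which every maximal monotone operator satisfies. An example is the
duality mapping $J=\partial(\|\cdot\|^p/p)$, for which $v^*\in Jv$ means
$\langle v^*,v\rangle=\|v\|^p=\|v^*\|_*^q$.

We write $\GG(\alpha_n)\to\GG$ if both of the following hold:

(a) if $n_l\to\infty$, $x_l\in\GG(\alpha_{n_l})$ and $x_l\tauto x$, then $x\in\GG$;

(b) each $x\in\GG$ is the $\tau$-limit of a sequence $x_n\in\GG(\alpha_n)$.

\begin{lemma}\label{comp}
Let $\alpha_n\in{\cal A}(c,m)$ and $(u_n,h_n)\in\GG(\alpha_n)$. Assume that $u_n(0)$ converges in
$H$ and $h_n$ converges in $L^q(I;V')$. Then $\{u_n\}$ is bounded in $\VV$, and each weakly
convergent subsequence converges in $C^0([0,T];H)$.
\end{lemma}

\Proof
The bound follows from \eqref{energy}. Let $u_n\wto u$ in $\VV$ and $t_n\to t$, so that
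$u_n(t_n)\wto u(t)$ in $H$. Passing to a subsequence, $u_n(s)\to u(s)$ in $H$ for $s=0$ and for
a.e.\ $s$. Take such an $s<t$, or $s=0$ if $t=0$. By \eqref{energy},
\[
\limsup_n|u_n(t_n)|^2\le|u(s)|^2+\int_s^t(2m+C\|h\|_*^q),\qquad h=\lim_nh_n .
\]
Letting $s\to t$ we get $u_n(t_n)\to u(t)$ in $H$. This yields uniform convergence.
\Qed

\section{Modification of sequences of trajectories}\label{sec.mod}

\noindent
In this section we show that $\tau$-convergent sequences can be glued at no cost, and can be
freed from concentrations. The first property is the reason why no memory appears.

\begin{lemma}\label{glue}
Let $y_n\tauto x$, let $z_n\to x$ strongly in $\XX$, and let $B\subset I$ be an open interval.
There are intervals $B_n\subset B$ and Lipschitz functions $\theta_n:[0,T]\to[0,1]$, equal to
$1$ in $B_n$ and to $0$ in $[0,T]\setminus B$, such that
\[
x_n:=\theta_ny_n+(1-\theta_n)z_n\tauto x,\qquad
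\int_{B\setminus B_n}\big(m+N(jx_n)\big)\,dt\to0 .
\]
\end{lemma}

\Proof
The first component $d_n$ of $y_n-z_n$ satisfies $\delta_n:=\max_t\|d_n(t)\|_*\to0$. Choose
integers $l_n\to\infty$ with $l_n^2\delta_n\to0$. For large $n$, divide each of the two end
intervals of $B$ of length $1/l_n$ into $l_n$ equal parts. At each end select a part on which
the integral of $N(jy_n)$ is at most $C/l_n$. Let $B_n$ be the interval between the two selected
parts. Let $\theta_n$ be continuous, equal to $1$ in $B_n$, affine on these parts, and zero
elsewhere. Then
\begin{equation}\label{leibniz}
jx_n=\theta_n\,jy_n+(1-\theta_n)\,jz_n-(0,\theta_n'd_n,0),
\end{equation}
and $\|\theta_n'd_n\|_*\le l_n^2\delta_n\to0$. Thus $x_n$ is bounded in $\XX$ and converges to
$x$ in $C^0([0,T];V')\times L^q(I;V')$, so $x_n\tauto x$. The last assertion follows because
$|B\setminus B_n|\to0$ and $\{m+N(jz_n)\}$ is equi-integrable.
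\Qed

\begin{lemma}\label{trunc}
Let $x_n\tauto x$. Along a subsequence there are $\widetilde x_n\tauto x$ and measurable sets
$K_n$, with $|I\setminus K_n|\to0$, such that $j\widetilde x_n=jx_n$ a.e.\ in $K_n$ and
$\{N(j\widetilde x_n)\}$ is equi-integrable. Moreover
\begin{equation}\label{bite}
1_{K_n}\langle u_n^*,u_n\rangle\wto\langle u^*,u\rangle\qquad\text{in }L^1(I).
\end{equation}
The $K_n$ may be replaced by any smaller measurable sets whose measure tends to $T$.
\end{lemma}

\Proof
Let $f_n=\|u_n\|^p+\|D_tu_n\|_*^q$, extended by zero, and $s=\min\{p,q\}>1$. Let $M_n$ be the
$s$-th power of the uncentered maximal function of $f_n^{1/s}$. Then $M_n$ is lower
semicontinuous and $M_n\ge f_n$ a.e. By the Hardy--Littlewood theorem, $\{M_n\}$ is bounded in
$L^1(I)$.

Along a subsequence, $a_l=\lim_n\int_I\min\{M_n,l\}$ exists for each $l\in\enne$, and $a_l$
increases to a finite limit $a$. Choose $L_n\to\infty$ so slowly that
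$\int_I\min\{M_n,L_n\}\to a$. Then $\int_I(\min\{M_n,L_n\}-l)^+\to a-a_l$ for each $l$. Hence
$\{\min\{M_n,L_n\}\}$ is equi-integrable.

The set $K_n=\{t\in[0,T]:M_n(t)\le L_n\}$ is closed, and $|I\setminus K_n|\le C/L_n$. By
Jensen's inequality, on any interval with an endpoint in $K_n$ the means of $\|u_n\|$ and
$\|D_tu_n\|_*$ are at most $L_n^{1/p}$ and $L_n^{1/q}$. The function $u_n$ is continuous in $H$,
and closed balls of $V$ are closed in $H$. Therefore
\[
\|u_n(t)\|\le L_n^{1/p},\qquad\|u_n(t)-u_n(t')\|_*\le L_n^{1/q}|t-t'|\qquad\forall t,t'\in K_n .
\]
Let $\widetilde u_n=u_n$ in $K_n$. Extend it affinely across the interior gaps of $K_n$, and by
constants to the gaps at the ends. This function is Lipschitz with values in the reflexive space
$V'$. Its derivative equals $D_tu_n$ a.e.\ in $K_n$, and
\[
\|\widetilde u_n\|^p+\|D_t\widetilde u_n\|_*^q\le2\min\{M_n,L_n\}\qquad\text{a.e.\ in }I.
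\]
Thus $\widetilde u_n$ is bounded in $\VV$. It converges to $u$ in measure with values in $V'$,
hence weakly in $\VV$. We take $\widetilde x_n=(\widetilde u_n,h_n)$. The remaining assertions
follow from equi-integrability and from \eqref{divcurl} for $\widetilde x_n$.
\Qed

\section{Evolutionary {\boldmath$\Gamma$}-compactness along trajectories}\label{sec.gamma}

\noindent
In this section we prove that a class of integral functionals on $\XX$ is $\Gamma$-compact. The
integrands need not be continuous in any variable.

Fix $c_0,C_0>0$. Let ${\cal L}$ be the class of the universally measurable functions
$g(t,v,v^*,k)$ on $I\times V\times V'\times V'$ such that
\begin{equation}\label{L}
0\le g\le C_0\big(m(t)+W(v,v^*)\big),\qquad
C_0\,g+\langle v^*,v\rangle\ge c_0W(v,v^*)-m(t).
\end{equation}

\begin{theorem}\label{gamma}
For any sequence $\{g_n\}$ in ${\cal L}$ there are a subsequence and a Borel function
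$g\in{\cal L}$, lower semicontinuous in $(v^*,k)$, with the following properties.

(i) If $x_n\tauto x$, $0\le\xi\in L^\infty(I)$, and $K_n\subset I$ are measurable sets with
$|I\setminus K_n|\to0$, then
\[
\liminf_n\int_{K_n}g_n(t,jx_n)\,\xi\,dt\ge\int_Ig(t,jx)\,\xi\,dt .
\]

(ii) For any $x=(u,h)\in\XX$ and any $u_n^0\to u(0)$ in $H$, there are $x_n\tauto x$ with
$u_n(0)=u^0_n$ and $g_n(\cdot,jx_n)\wto g(\cdot,jx)$ in $L^1(I)$.

(iii) If the $g_n$ do not depend on $t$, neither does $g$.
\end{theorem}

Property (i) also holds along further subsequences, since the missing terms can be taken equal
to $x$.

\medskip
\Proof
For an open interval $B\subset I$ set $F_n(x,B)=\int_Bg_n(t,jx)\,dt$. Let $\nu_x$ be the measure
with density $C_0(m+W(u,u^*))$.

\step{Step 1: choice of the subsequence.}
On each set $\{x:\|u\|_\VV\le R\}$, $\tau$-convergence is induced by the separable metric of
$C^0([0,T];V')\times L^q(I;V')$. Any sequence of functionals on a separable metric space has a
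$\Gamma$-convergent subsequence \cite[Theorem~8.5]{Da}. So we may assume that $F_n(\cdot,B)$
$\Gamma$-converges on each of these sets, for all $R\in\enne$ and all $B$ with rational
endpoints. For any $B$ set
\[
F^-(x,B)=\inf_{x_n\tauto x}\liminf_nF_n(x_n,B),\qquad
F^+(x,B)=\inf_{x_n\tauto x}\limsup_nF_n(x_n,B).
\]
Then $0\le F^-\le F^+\le\nu_x$. Since $\tau$-convergent sequences are bounded, $F^-=F^+$ on
intervals with rational endpoints.

\step{Step 2: the limit has a density.}
If $B_1,\dots,B_l\subset B$ are disjoint open intervals, then
\[
\sum_iF^-(x,B_i)\le F^-(x,B),\qquad
F^+(x,B)\le\sum_iF^+(x,B_i)+\nu_x\Big(B\setminus\bigcup_iB_i\Big).
\]
The first inequality is obvious. For the second, take almost optimal sequences $y^i_n$ for the
$B_i$, apply Lemma~\ref{glue} with $z_n=x$, and use $x+\sum_i\theta^i_n(y^i_n-x)$.

Exhausting $B$ by rational intervals, we get $F^-=F^+=:F$ on all intervals. We also get that
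$F(x,\cdot)$ is additive on adjacent intervals. Hence
\begin{equation}\label{dens}
F(x,B)=\int_B\psi_x\,dt,\qquad0\le\psi_x\le C_0(m+W(u,u^*)).
\end{equation}
If $x=z$ in $B$ then $F(x,B)=F(z,B)$, as one sees by replacing $x_n$ with $x_n-x+z$.

\step{Step 3: optimal sequences.}
Let $u^0_n\to u(0)$. By Lemma~\ref{exist} there are $w_n\in\VV$ with $D_tw_n+Jw_n\ni0$ and
$w_n(0)=u^0_n-u(0)$. By \eqref{energy} with $\rho=0$, $w_n\to0$ in $\VV$. Given $0<\eps\le1$,
glue an almost optimal sequence to $z_n=(u+w_n,h)$ by Lemma~\ref{glue}, with $B=I$. We obtain
\begin{equation}\label{opt}
x_n\tauto x,\qquad u_n(0)=u^0_n,\qquad\limsup_nF_n(x_n,I)\le F(x,I)+\eps .
\end{equation}
By \eqref{L}, the estimate \eqref{energy} holds for $x_n$ with $\rho=m+C_0g_n(\cdot,jx_n)$. Thus
$\limsup_n\|u_n\|_\VV\le R$, where $R$ depends only on an upper bound for $\|x\|_\XX$.

On bounded sets $\tau$-convergence is metrizable. A diagonal argument therefore gives
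\eqref{opt} with $\eps=0$. The same argument, applied to optimal sequences for points
$x^i\tauto x$, gives
\begin{equation}\label{lsc}
F(x,I)\le\liminf_iF(x^i,I).
\end{equation}

\step{Step 4: the integrand.}
For $0<t<t+r<T$, $y=(v,v^*,k)$, $z=(w,f)\in\XX$ and $i\in\enne$, set
\begin{align*}
\Delta_r(t,y;z)&=\frac1r\int_t^{t+r}N(jz(s)-y)\,ds+r^{-q}\|w(t)-v\|_*^q,\\
G_{i,r}(t,y)&=\inf_{z\in\XX}\Big\{\frac1rF(z,]t,t+r[)+i\,\Delta_r(t,y;z)\Big\},\\
\widehat g(t,y)&=\sup_i\,\limsup_{l\to\infty}G_{i,1/l}(t,y).
\end{align*}
Each $G_{i,r}$ is an infimum of continuous functions, so $\widehat g$ is Borel. Let $M$ be an
integer such that $N(y+y')\le M(N(y)+N(y'))$. If $y$ and $y'$ have the same first component, then
\[
G_{i,r}(t,y)\le G_{Mi,r}(t,y')+Mi\,N(y-y').
\]
Hence $\widehat g$ is lower semicontinuous in $(v^*,k)$.

Trajectories defined on a subinterval extend to $I$ by repeated reflection, and this extension
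is linear and continuous. Thus $F(\cdot,B)$ can be computed with trajectories defined only in
$B$. If the $g_n$ do not depend on $t$, it follows that $F$ is invariant under translations, so
$\widehat g$ does not depend on $t$.

\step{Step 5: integral representation.}
Fix $x$ and put $\gamma=\widehat g(\cdot,jx)$. We claim that $\gamma=\psi_x$ a.e. By Lebesgue's
theorem, $\Delta_r(t,jx(t);x)\to0$ for a.e.\ $t$. The choice $z=x$ then gives
$0\le\gamma\le\psi_x$ a.e. It remains to show that $F(x,I)\le\int_I\gamma$.

Fix a large $i$. For a.e.\ $t$ there are arbitrarily small intervals $B={}]t,t+r[$, and elements
$z\in\XX$ depending on $B$, such that
\begin{equation}\label{vit}
F(z,B)+i\,r\,\Delta_r(t,jx(t);z)\le\int_B\gamma+\frac ri,\qquad
\Delta_r(t,jx(t);x)\le\frac1i .
\end{equation}
By Vitali's theorem, finitely many disjoint intervals $B_l={}]t_l,t_l+r_l[$ of this kind cover
$I$ up to a set of measure $1/i$. Let $z_l=(w_l,f_l)$ be the corresponding elements. Summing
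\eqref{vit} we get
\[
\sum_l\Big(\int_{B_l}N(jz_l-jx)\,dt+r_l^{1-q}\|w_l(t_l)-u(t_l)\|_*^q\Big)\le\frac Ci,
\]
with $C$ independent of $i$. As $\|D_t(w_l-u)\|_*^q\le CN(jz_l-jx)$, H\"older's inequality yields
\[
\sum_lr_l^{1-q}\sup_{B_l}\|w_l-u\|_*^q\le\frac Ci .
\]
Set $\delta=i^{-1/q}$. Let $\theta_l$ be continuous, zero outside $B_l$, affine on the two end
intervals of $B_l$ of length $\delta r_l$, and equal to $1$ on the remaining interval $B_l'$.
Put $x^i=x+\sum_l\theta_l(z_l-x)$. Computing as in \eqref{leibniz},
\[
\int_IN(jx^i-jx)\,dt\le\frac Ci\,(1+\delta^{1-q})=C\Big(\frac1i+\delta\Big).
\]
So $x^i\to x$ strongly in $\XX$. The set $S_i=I\setminus\bigcup_lB_l'$ has measure at most
$2\delta T+1/i$, hence $\nu_{x^i}(S_i)\to0$. Since $x^i=z_l$ in $B'_l$,
\[
F(x^i,I)\le\sum_lF(z_l,B_l)+\nu_{x^i}(S_i)\le\int_I\gamma+\frac Ti+\nu_{x^i}(S_i).
\]
The claim now follows from \eqref{lsc}.

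\step{Step 6: conclusion.}
To prove (i) for $\widehat g$, pass to a subsequence that attains the lower limit, and apply
Lemma~\ref{trunc}. The functions $g_n(\cdot,j\widetilde x_n)$ are equi-integrable, so we may
assume that they converge weakly in $L^1(I)$ to some $\chi$. Then $\int_B\chi\ge F(x,B)$ for
every interval $B$, so $\chi\ge\psi_x$ a.e. By equi-integrability again,
\[
\int_{K_n}g_n(t,jx_n)\,\xi\,dt\ge\int_Ig_n(t,j\widetilde x_n)\,\xi\,dt-o(1)
\to\int_I\chi\,\xi\,dt .
\]
This gives (i). For (ii), take the sequence \eqref{opt} with $\eps=0$, and apply (i) to both
$\xi$ and $1-\xi$, for any measurable $0\le\xi\le1$.

Along this sequence the second inequality in \eqref{L} passes to the limit in ${\cal D}'(I)$, by
\eqref{divcurl} and the convexity of $W$. In view of \eqref{dens}, $\widehat g$ thus satisfies
\eqref{L} a.e.\ along each trajectory. Consequently
\[
g=\min\big\{\max\{\widehat g,\ (c_0W-\pi-m)/C_0\},\ C_0(m+W)\big\}
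\]
belongs to ${\cal L}$, and agrees with $\widehat g$ a.e.\ along each trajectory. In case (iii)
we replace $m$ by $\inf m$ from the start.
\Qed

\begin{remarks}\label{rem.gamma}\rm
(i) The theorem applies to the Brezis--Ekeland--Nayroles functionals of \cite{Vi}. Let
$\beta_n(z,\cdot)$ be maximal monotone and satisfy \eqref{C}, and let
\[
\varphi_n(v,v^*)=\langle v^*,v\rangle+\sup\{\langle v^*-w^*,w-v\rangle:w^*\in\beta_n(v,w)\}
\]
be the representative function of \cite[Theorem~4.4]{Vi}. Then $g_n=\varphi_n-\pi\in{\cal L}$ for
suitable constants. The upper bound follows from \eqref{C} and Young's inequality. For the lower
bound, the surjectivity of $\beta_n(v,\cdot)+J(\cdot-v)$ provides $w^*\in\beta_n(v,w)$ with
$v^*-w^*\in J(w-v)$. Hence $2g_n\ge W(v-w,v^*-w^*)$, and it suffices to combine this with
\eqref{C} for $(w,w^*)$.

(ii) Theorem~8.2(ii) of \cite{Vi} asserts the $\Gamma$-convergence of
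$\int_I\varphi_n(v,v^*)\,\xi\,(T-t)\,dt$, for all bounded $\xi\ge0$, to the integral of a
function $\varphi\ge\pi$. Its topology requires only weak convergence and convergence of the
single integral $\int_I\langle v^*,v\rangle(T-t)\,dt$. In that form the assertion fails.

Indeed, let $V$ be a Hilbert space, identified here with $V'$, and let $\{f_n\}$ be orthonormal.
For $n\ge2$ the operator $\alpha_n={\rm Id}+\frac12(f_1\otimes f_n+f_n\otimes f_1)$ has the
Fitzpatrick function
$\varphi_n(v,v^*)=\frac14\langle\alpha_n^{-1}(v^*+\alpha_nv),v^*+\alpha_nv\rangle$. Take
\[
(v_n,v_n^*)=\begin{cases}(f_1-4f_n,\ f_1+\frac72f_n)&\text{for }t<T/2,\\
(f_1+\sqrt{42}\,f_n,\ f_1+\sqrt{42}\,f_n)&\text{for }t>T/2.\end{cases}
\]
This sequence converges to $(f_1,f_1)$ in that topology, and $\varphi_n(v_n,v_n^*)=0$ for
$t<T/2$. The choice $\xi=1_{]0,T/2[}$ would give $\varphi(f_1,f_1)\le0<\pi(f_1,f_1)$. The local
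property \eqref{divcurl} of $\tau$-convergence rules out such a compensation between different
times.
\end{remarks}

\section{Structural compactness and two-sided stability}\label{sec.main}

\noindent
In this section we prove the main result, by applying Theorem~\ref{gamma} to the residuals of
the flows.

\begin{theorem}\label{main}
For any sequence $\{\alpha_n\}$ in ${\cal A}(c,m)$ there are a subsequence and a
source-dependent operator $A$ such that
\[
\GG(\alpha_n)\to\GG(A).
\]
The operator $A$ satisfies \eqref{C} with the same $c$ and $m$, and $A(t,v,\cdot)$ has closed
graph. If the $\alpha_n$ do not depend on $t$, neither does $A$. Moreover, whenever
$u^0_n\to u^0$ in $H$ and $h\in L^q(I;V')$:

(i) If $h_n\to h$ in $L^q(I;V')$ and $u_n\in\VV$ solves \eqref{Pn}, then $\{u_n\}$ is bounded in
$\VV$ and relatively compact in $C^0([0,T];H)$. Each cluster point solves \eqref{P}.

(ii) If $u\in\VV$ solves \eqref{P}, there are $h_n\to h$ in $L^q(I;V')$ and solutions $u_n$ of
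\eqref{Pn} that converge to $u$ weakly in $\VV$ and strongly in $C^0([0,T];H)$.

(iii) If the $\alpha_n$ are pseudo-monotone, then \eqref{P} has a solution.
\end{theorem}

\Proof
Set
\begin{equation}\label{res}
g_n(t,v,v^*,k)=\dist\big(v^*,\alpha_n(t,v)\big)^q .
\end{equation}
The sets $\{g_n<a\}$ are projections of Borel sets, so $g_n$ is universally measurable. The
upper bound in \eqref{L} follows from the growth of $\alpha_n$. For $w^*\in\alpha_n(t,v)$,
\begin{align*}
\langle v^*,v\rangle&\ge c\,W(v,w^*)-m(t)-\|v\|\,\|v^*-w^*\|_*\\
&\ge c_0W(v,v^*)-m(t)-C_0\|v^*-w^*\|_*^q,
\end{align*}
with constants that depend only on $c$ and $p$. Thus $g_n\in{\cal L}$. Take the subsequence and
the function $g$ of Theorem~\ref{gamma}, and define
\[
A(t,v,k)=\{v^*\in V':g(t,v,v^*,k)=0\text{ and \eqref{C} holds}\}.
\]
In the autonomous case we use $\inf m$ in place of $m$. The stated measurability, closedness and
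autonomy of $A$ follow from the properties of $g$.

Assume that $g(\cdot,jx)=0$ a.e.\ in an open interval $B$, and let $u^0_n\to u(0)$. We claim
that there is a sequence with
\begin{equation}\label{locrec}
x_n\tauto x,\qquad u_n(0)=u^0_n,\qquad u_n^*\in\alpha_n(t,u_n)\quad\text{a.e.\ in }B.
\end{equation}
The sequence of Theorem~\ref{gamma}(ii) satisfies $\int_Bg_n(t,jx_n)\,dt\to0$. By the von
Neumann--Aumann selection theorem \cite[Theorem~III.22]{CV}, there are measurable
$w_n^*\in\alpha_n(t,u_n)$ with $\|w_n^*-u_n^*\|_*\le g_n(t,jx_n)^{1/q}+1/n$. Replacing $h_n$ by
$h_n+1_B(w_n^*-u_n^*)$ proves the claim.

Along \eqref{locrec}, the inequality \eqref{C} passes to the limit in ${\cal D}'(B)$, by
\eqref{divcurl} and the convexity of $W$. Therefore
\begin{equation}\label{null}
g(\cdot,jx)=0\ \text{ a.e.\ in }B\qquad\Leftrightarrow\qquad
u^*\in A(t,u,h)\ \text{ a.e.\ in }B.
\end{equation}
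Now take $B=I$. Property (a) of Section~\ref{sec.set} follows from Theorem~\ref{gamma}(i) and
\eqref{null}. Property (b) follows from \eqref{locrec}. Together with Lemma~\ref{comp}, these
give (i) and (ii). Part (iii) follows from (i) and Lemma~\ref{exist}.
\Qed

\begin{remarks}\rm
(i) By \eqref{null}, the limit flow is the null-minimization problem for the $\Gamma$-limit
$\int_Ig(t,u,h-D_tu,h)\,dt$. The subsequence determines $\GG(A)$, but not the value of $A$ at
every point.

(ii) A one-sided statement as in \cite{Vi} follows by forgetting the source. Let the graph of
$\alpha(t,\cdot)$ be the closure of the graph of $\bigcup_kA(t,\cdot,k)$ in the nonlinear weak
topology of \cite{Vi}. Then $\alpha$ satisfies \eqref{C}, it is represented by $\pi$ plus the
indicator function of its graph, and every limit of solutions solves $D_tu+\alpha(t,u)\ni h$.

(iii) One cannot require $A(t,\cdot,k)$ to have closed graph. Let $V=\erre$, and let a Borel
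function $b:\erre\to\{1,2\}$ take each value on a set of positive measure in every interval. Take
continuous $b_n:\erre\to[1,2]$ with $b_n\to b$ a.e. Let $\alpha_n=-b_n$ in $[-1,2T+2]$, extended
continuously and equi-coercively. For $h=0$ and $u^0\in[0,1]$, dividing \eqref{Pn} by $b_n(u_n)$
shows that the limit problem has exactly one solution, given by $\int_{u^0}^{u(t)}ds/b(s)=t$.
Hence $-b(v)\in A(t,v,0)$ a.e.\ in the region swept by these solutions. If the graph were closed,
then $-1\in A(t,v,0)$ for a.e.\ $t$ and all $v$ in that region. This would produce a second
solution, starting as $\frac12+t$.
\end{remarks}

\section{When the limit is a pseudo-monotone flow}\label{sec.thr}

\noindent
In this section we determine which uniform versions of semi-monotonicity exclude the dependence
on the source.

Let $[\cdot]$ be a norm on $V$ such that $v_l\wto0$ implies $[v_l]\to0$, for instance the norm
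of $H$. By Ehrling's argument, $[v]\le\eps\|v\|+C_\eps|v|$ for each $\eps>0$. Thus $u_n\wto u$ in
$\VV$ implies $[u_n-u]\to0$ in measure.

Let $\omega:[0,+\infty[{}\to[0,+\infty[$ be nondecreasing. We denote by ${\cal S}(c,m,\omega)$
the class of the operators $\alpha(t,v)=\beta(t,v,v)$ with the following properties. The mapping
$\beta:I\times V\times V\to{\cal P}(V')$ has Borel graph and nonempty values, each
$\beta(t,z,\cdot)$ is maximal monotone and satisfies \eqref{C}, and
\begin{equation}\label{S}
\dist\big(v^*,\beta(t,z',v)\big)\le\omega([z-z'])\,\big(m(t)+\|v\|^p\big)^{1/q}
\qquad\forall v^*\in\beta(t,z,v).
\end{equation}
No strict monotonicity is assumed.

\begin{theorem}\label{thr}
(i) Let $\omega(0+)=0$ and $\alpha_n\in{\cal S}(c,m,\omega)$. Then the limit in
Theorem~\ref{main} is $\GG(\alpha)$ for a pseudo-monotone operator $\alpha\in{\cal A}(c,m)$,
which does not depend on $t$ if the $\alpha_n$ do not. For a.e.\ $t$ there is a weakly lower
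semicontinuous function $\varphi(t,\cdot)\ge\pi$ on $V\times V'$ that equals $\pi$ exactly on the
graph of $\alpha(t,\cdot)$.

(ii) Let $\omega(0+)>0$. Then, for suitable constants $c$ and $m$, there are autonomous
pseudo-monotone operators $\alpha_n\in{\cal S}(c,m,\omega)$ such that no subsequence of
$\{\GG(\alpha_n)\}$ converges to $\GG(\alpha)$ for any $\alpha:I\times V\to{\cal P}(V')$ with
Borel graph.
\end{theorem}

\noindent{\bf Proof of (i).\/}
Let $A$ and $g$ be as in the proof of Theorem~\ref{main}. Note that each $\alpha_n$ is
pseudo-monotone. Indeed, if $v_l\wto v$ and $v_l^*\in\alpha_n(t,v_l)$, then by \eqref{S} $v_l^*$
differs from an element of $\beta_n(t,v,v_l)$ by a term that vanishes strongly, and
$\beta_n(t,v,\cdot)$ satisfies \eqref{PM}.

\step{Step 1: an inequality that passes to the limit.}
Let $v^*\in\beta_n(t,z,v)$, $w^*\in\beta_n(t,z',w)$ and $[z-z']<r$. By monotonicity, \eqref{S}
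and \eqref{C}, for a constant $C_1=C_1(c,p)$,
\begin{equation}\label{pair}
\langle v^*-w^*,v-w\rangle\ge-C_1\omega(r)
\big(\langle v^*,v\rangle+\langle w^*,w\rangle+3m(t)\big).
\end{equation}
For $i=1,2$, suppose that $x_n^i\tauto x^i$, that $u_n^{i*}\in\beta_n(t,z_n^i,u_n^i)$ a.e.\ in an
interval $B$, and that $[z_n^i-z^i]\to0$ in measure. Then \eqref{pair} holds for the pairs
$(u^1,u^{1*})$ and $(u^2,u^{2*})$, a.e.\ in $B\cap\{[z^1-z^2]<r\}$. Indeed, on this set it holds
for the approximating pairs outside sets of vanishing measure. It then suffices to apply
\eqref{bite} to $x_n^1$, $x_n^2$ and $x_n^1-x_n^2$, with common sets $K_n$.

\step{Step 2: definition of $\varphi$.}
For each interval $B$ with rational endpoints, choose a countable strongly dense subset of
$\{x\in\XX:u^*\in A(t,u,h)\text{ a.e.\ in }B\}$. Enumerate the resulting pairs as $(B_i,x^i)$,
and fix Borel representatives. Let $S(t)$ be the strong closure in $V\times V'$ of
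$\{(u^i(t),u^{i*}(t)):t\in B_i\}$. For any $x\in\XX$ and any open interval $B$, by density,
\begin{equation}\label{inS}
u^*\in A(t,u,h)\ \text{ a.e.\ in }B\qquad\Rightarrow\qquad
(u,u^*)\in S(t)\ \text{ a.e.\ in }B.
\end{equation}
Apply Step 1 to the sequences \eqref{locrec} for the $x^i$. For a.e.\ $t$ we find that the points
of $S(t)$ satisfy \eqref{C}, and that any two of them satisfy \eqref{pair} for every rational
$r>[v-w]$.

Let $\theta$ be a finitely supported probability measure on $S(t)$, with barycenter
$(\bar v,\bar v^*)$. We call it {\it $r$-close\/} to $(v,v^*)$ if $\|\bar v-v\|<r$,
$\|\bar v^*-v^*\|_*<r$, and $[w-v]<r$ for each $(w,w^*)$ in its support. Set
\begin{gather*}
\varphi(t,v,v^*)=\lim_{r\downarrow0}\,
\inf\Big\{\int\pi\,d\theta:\theta\text{ is $r$-close to }(v,v^*)\Big\},\\
\alpha(t,v)=\{v^*\in V':\varphi(t,v,v^*)=\langle v^*,v\rangle\}.
\end{gather*}
The infimum is unchanged if we use only rational weights at the points $(u^i(t),u^{i*}(t))$.
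Hence $\varphi$ is Borel.

\step{Step 3: $\alpha$ is pseudo-monotone.}
Fix a nonexceptional $t$. By Jensen's inequality, $\varphi\ge cW-m$. If $\theta$ is $r$-close to
$(v,v^*)$ with $r$ rational, integration of \eqref{pair} against $\theta\otimes\theta$ gives
\[
2\int\pi\,d\theta-2\langle\bar v^*,\bar v\rangle\ge
-C_1\omega(2r)\Big(2\int\pi\,d\theta+3m(t)\Big).
\]
Since $\omega(0+)=0$, we get $\varphi\ge\pi$. Dirac masses show that $\varphi=\pi$ on $S(t)$. So
$\GG(A)\subset\GG(\alpha)$ by \eqref{inS}.

Let $(v_l,v_l^*)\wto(v,v^*)$ with $\varphi(t,v_l,v_l^*)<a$, and let $r>0$. Choose $\theta_l$ that
is $r/2$-close to $(v_l,v_l^*)$, with $\int\pi\,d\theta_l<a$. For large $l$ we have
$[v_l-v]<r/2$. By Mazur's lemma, a finite convex combination of these $\theta_l$ is $r$-close to
$(v,v^*)$. Hence $\varphi(t,v,v^*)\le a$. As its sublevel sets are bounded, $\varphi(t,\cdot)$ is
therefore weakly lower semicontinuous. Taking convex combinations of measures also shows that
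$\varphi(t,v,\cdot)$ is convex.

It follows that $\alpha(t,\cdot)$ has convex values and satisfies \eqref{C}. For a sequence as in
\eqref{PM},
\[
\langle v^*,v\rangle\le\varphi(t,v,v^*)\le\liminf_l\,\langle v_l^*,v_l\rangle
\le\limsup_l\,\langle v_l^*,v_l\rangle\le\langle v^*,v\rangle .
\]
This proves \eqref{PM}.

\step{Step 4: $\GG(\alpha)\subset\GG(A)$.}
Let $(w,h)\in\GG(\alpha)$. By Lemma~\ref{exist} we can solve the monotone problems
\[
D_tu_n+\beta_n(t,w(t),u_n)\ni h,\qquad u_n(0)=w(0).
\]
Along a subsequence $(u_n,h)\tauto(u,h)$, with $u(0)=w(0)$. Apply Step 1 to this sequence and to
the sequences \eqref{locrec} for the $x^i$. For a.e.\ $t$ and all rational $r$, we find that
\eqref{pair} holds between $(u(t),u^*(t))$ and each $(v,v^*)\in S(t)$ with $[v-w(t)]<r$.
Integrate this against almost optimal measures that are $r$-close to $(w(t),w^*(t))$, and let
$r\to0$. We obtain
\[
0\le\langle u^*,u\rangle-\langle u^*,w\rangle-\langle w^*,u\rangle+\varphi(t,w,w^*)
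=\langle u^*-w^*,u-w\rangle=-\tfrac12D_t|u-w|^2 .
\]
Hence $u=w$. Choose $r_n\downarrow0$ such that the measure of $K_n=\{[u_n-w]\le r_n\}$ tends to
$T$. By \eqref{res} and \eqref{S},
\[
\int_{K_n}g_n(t,u_n,u_n^*,h)\,dt\le\omega(r_n)^q\int_I(m+\|u_n\|^p)\,dt\to0 .
\]
Theorem~\ref{gamma}(i) and \eqref{null} give $(w,h)\in\GG(A)$.

\step{Step 5: the values of $\alpha$ are nonempty.}
Fix $v\in V$ and $l\in\enne$, and set $b(w)=(w-v)/(1+|w-v|)$. This mapping is bounded and
sequentially weak-to-strong continuous from $V$ to $V'$. Thus Lemma~\ref{exist} applies to
$\alpha_n+lb$, with zero source and initial value $v$. Letting $n\to\infty$ and using
Lemma~\ref{comp}, we obtain $(u_l,-lb(u_l))\in\GG(A)=\GG(\alpha)$ with $u_l(0)=v$. Testing with
$u_l-v$ gives
\[
\int_I\langle u_l^*,u_l-v\rangle\,dt+l\int_I\frac{|u_l-v|^2}{1+|u_l-v|}\,dt\le0 .
\]
By \eqref{C}, $\int_IW(u_l,u_l^*)$ is bounded and $|u_l-v|\to0$ in measure. Lemma~\ref{closure},
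applied to a subsequence, shows that $\alpha(t,v)\ne\emptyset$ for a.e.\ $t$. Outside a single
null set this holds for all $v$ in a countable dense subset of $V$. It then holds for all $v$,
by \eqref{C} and \eqref{PM}. On a Borel null set containing all exceptional times we redefine
$\alpha=\alpha_1$.

\step{Step 6: the autonomous case.}
Here $A$ does not depend on $t$, so translates of local solutions are local solutions. By
\eqref{inS}, for each $s$ we have $S(t)\subset S(t+s)$ for a.e.\ $t\in I\cap(I-s)$. By Fubini's
theorem, $S(t)=S(t')$ for a.e.\ $(t,t')$. Hence $S$, $\varphi$ and $\alpha$ may be taken
independent of $t$.
\Qed

\noindent{\bf Proof of (ii).\/}
Fix $e\in V$ with $|e|=1$, $e^*\in Je$, and $\eps>0$ with $2\eps\|e\|_*\le\omega(0+)$. Set
\[
\beta_n(z,v)=Jv+\eps\sin\big(n(z,e)_H\big)\,e,\qquad\alpha_n(v)=\beta_n(v,v).
\]
These operators are pseudo-monotone and belong to a common class ${\cal S}(c,m,\omega)$. Suppose
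that $\GG(\alpha_n)\to\GG(\alpha)$ along a subsequence.

Given $s>0$, take $s_n\to s$ with $s_n>0$ and $\sin(ns_n)=1$. The constant pair
$(s_ne,\,s_n^{p-1}e^*+\eps e)$ belongs to $\GG(\alpha_n)$. Hence
$s^{p-1}e^*+\eps e\in\alpha(t,se)$ for a.e.\ $t$. By Fubini's theorem, this inclusion holds a.e.\
along some line $s(t)=s_0+t$ with $s_0>0$. So $\GG(\alpha)$ contains the element $x$ with
\[
u=s(t)\,e,\qquad u^*=s(t)^{p-1}e^*+\eps e .
\]
Let $x_n\in\GG(\alpha_n)$ with $x_n\tauto x$. Write $y_n=(u_n,e)_H$, $\chi_n=\sin(ny_n)$ and
$u_n^*=\xi_n+\eps\chi_ne$, with $\xi_n\in Ju_n$. Then $y_n\wto s$ in $W^{1,q}(I)$. We may assume
that $\chi_n\wto\chi$ in $L^q(I)$, so that $\xi_n\wto\xi=s^{p-1}e^*+\eps(1-\chi)e$.

By \eqref{divcurl},
$\frac1p\|u_n\|^p+\frac1q\|\xi_n\|_*^q=\langle\xi_n,u_n\rangle\to\langle\xi,u\rangle$ in
${\cal D}'(I)$. Lower semicontinuity then gives $\xi\in Ju$ a.e. Therefore
\[
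\|u\|^p=\langle\xi,u\rangle=\|u\|^p+\eps(1-\chi)s,
\]
so $\chi=1$. As $|\chi_n|\le1$, it follows that $\chi_n\to1$ in $L^p(I)$, whence
$\int_I\chi_nD_ty_n\,dt\to T$. But this integral equals $[\cos(ny_n(0))-\cos(ny_n(T))]/n$, which
tends to $0$. This is a contradiction.
\Qed

\begin{remark}\rm
If $V$ is a Hilbert space and $p=2$, the flows of part (ii) are gradient flows, and they satisfy
all the hypotheses of \cite[Theorem~8.2]{Vi}. Thus the converse of that theorem fails for every
choice of a limit operator $\alpha(t,v)$ with Borel graph.
\end{remark}

\section{Realization of source-dependent laws}\label{sec.univ}

\noindent
In this section we show that, in infinite dimension, the limit may depend on the source in an
arbitrary continuous way.

Let $V$ be an infinite-dimensional Hilbert space and $p=2$, so that $J$ is the Riesz
isomorphism. Let $\{e_l\}$ be an orthonormal basis of $H$ with $Je_l=\lambda_le_l$ and
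$\lambda_1\le\lambda_2\le\dots\to\infty$. We assume that
\begin{equation}\label{spec}
\liminf_{l\to\infty}\lambda_{l+1}/\lambda_l<\Lambda\qquad\text{for some }\Lambda<+\infty .
\end{equation}
This holds whenever the eigenvalues grow at most exponentially. In particular it holds for
$V=H^1_0(\Omega)$ and $H=L^2(\Omega)$ with $\Omega$ bounded.

\begin{theorem}\label{univ}
Let $A:V\times V'\to V'$ be continuous and pseudo-monotone, and let it satisfy \eqref{C} with
constant $m$. Then there are constants $c',m'$ and operators
$\alpha_n=J+B_n\in{\cal A}(c',m')$ such that $\GG(\alpha_n)\to\GG(A)$. Each $B_n:V\to V'$ is a
continuous function of finitely many coordinates $(v,e_l)_H$, with finite-dimensional range. If
$A(0,0)=0$, one can also require $\alpha_n(0)=0$.
\end{theorem}

With $\beta_n(z,v)=Jv+B_n(z)$, these operators are semi-monotone in the sense of
\cite[Section~8]{Vi}. The idea of the proof is to let high modes, which vanish in the weak limit,
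measure the source, and to feed this measurement into $A$.

\medskip
\Proof
\step{Step 1: encoding and decoding.}
Equip $\Sigma=\{-1,1\}^{\enne}$ with the uniform product measure, and denote the mean by $\EE$.
For $f\in V'$ set
\[
\widehat f(\sigma)=\sum_l\sigma_l\,\lambda_l^{-1/2}\langle f,e_l\rangle,\qquad
Q(f)=(1+\ii\widehat f\,)^{-1}\in L^1(\Sigma;{\bf C}).
\]
Then $\EE\widehat f^{\,2}=\|f\|_*^2$ and $\EE\widehat f^{\,4}\le3\|f\|_*^4$. By the
Paley--Zygmund inequality, $|\widehat f|\ge\|f\|_*/2$ with probability at least $3/16$. The
mapping $Q$ is continuous. Conversely, if $Q(f_l)\to Q(f)$ then $\widehat f_l-\widehat f\to0$ in
probability, whence $f_l\to f$. So $Q$ is a homeomorphism onto its image.

Let $\{f^l\}$ be dense in $V'$. For $\eta\in L^1(\Sigma;{\bf C})$ put
\[
d_l=\EE|\eta-Q(f^l)|,\qquad w_l=\Big(\frac1n+\min_{l'\le n}d_{l'}-d_l\Big)^+,\qquad
\kappa_n(\eta)=\frac{\sum_{l\le n}w_lf^l}{\sum_{l\le n}w_l}.
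\]
The denominator is at least $1/n$, so $\kappa_n$ is continuous. If $\eta_n\to Q(f)$, then
$\min_{l\le n}d_l\to0$. So the points $Q(f^l)$ with $l\le n$ and $w_l>0$ tend uniformly to
$Q(f)$. Thus, also along subsequences,
\begin{equation}\label{decode}
\eta_n\to Q(f)\ \text{ in }L^1(\Sigma)\qquad\Rightarrow\qquad
\kappa_n(\eta_n)\to f\ \text{ in }V'.
\end{equation}

\step{Step 2: the operators.}
Let $P_n$ be the projection on the span of $e_1,\dots,e_n$. By \eqref{spec}, we can assign to the
$2^n$ values of $(\sigma_1,\dots,\sigma_n)$ disjoint pairs $\{l,l+1\}$, with $l=l(\sigma)>n$ and
$\lambda_{l+1}\le\Lambda\lambda_l$. Let $R_n$ be the projection on these $2^{n+1}$ modes, and put
$O_n={\rm Id}-P_n-R_n$. These three projections are orthogonal in $V$, $H$ and $V'$. Set
$\mu(\sigma)=\lambda_{l(\sigma)}\ge\lambda_n$ and
\[
Z_nf(\sigma)=2^{n/2}\mu(\sigma)^{-1/2}
\big(\langle f,e_{l(\sigma)}\rangle+\ii\langle f,e_{l(\sigma)+1}\rangle\big).
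\]
The mapping $Z_n$ identifies the range of $R_n$ with the complex functions of
$\sigma_1,\dots,\sigma_n$. For $v\in V$ and $\zeta=\mu Z_nv$ we have
\begin{equation}\label{norms}
\begin{gathered}
\|R_nf\|_*^2\le\EE|Z_nf|^2\le\Lambda\|R_nf\|_*^2,\qquad
\EE|\zeta|^2\le\|R_nv\|^2\le\Lambda\,\EE|\zeta|^2,\\
|R_nv|^2=\EE(|\zeta|^2/\mu),\qquad\langle R_nf,v\rangle=\re\EE(\bar\zeta\,Z_nf).
\end{gathered}
\end{equation}
Let $\Pi$ be the projection of ${\bf C}$ on the closed unit disc. For $v\in V$ define, in this
order,
\[
\phi=\mu\,\widehat{P_nv},\qquad\eta=e^{-\ii\phi}(\zeta+1),\qquad
a=P_nA\big(P_nv,\kappa_n(\eta)\big).
\]
Then define $\alpha_n(v)$ by
\begin{equation}\label{alphan}
\begin{gathered}
P_n\alpha_n(v)=a,\qquad O_n\alpha_n(v)=O_nJv,\\
Z_n\alpha_n(v)=\zeta+1-e^{\ii\phi}+\ii\,\widehat a\,\Pi(\zeta+1).
\end{gathered}
\end{equation}
Clearly $B_n=\alpha_n-J$ has the required form. Since $(\bar\zeta+1)\,\Pi(\zeta+1)$ is real,
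\[
\re\big(\bar\zeta\,Z_n\alpha_n(v)\big)\ge|\zeta|^2-2|\zeta|-|\widehat a|,\qquad
|Z_n\alpha_n(v)|\le|\zeta|+2+|\widehat a| .
\]
Moreover $\EE\widehat a^{\,2}=\|a\|_*^2$ and $\langle a,v\rangle\ge c\,W(P_nv,a)-m$. By
\eqref{norms} and Young's inequality, $\alpha_n\in{\cal A}(c',m')$ with constants independent of
$n$.

Let $(u_n,h_n)\in\GG(\alpha_n)$, and let $\zeta_n,\phi_n,\eta_n,a_n$ be the above quantities for
$v=u_n(t)$. Then $D_t\phi_n=\mu(\widehat{P_nh_n}-\widehat a_n)$ and
$\mu^{-1}D_t\zeta_n+Z_n\alpha_n(u_n)=Z_nh_n$. Substituting $\zeta_n=e^{\ii\phi_n}\eta_n-1$, we get
\begin{equation}\label{obs}
\mu^{-1}D_t\eta_n+(1+\ii\widehat{P_nh_n})\,\eta_n=1+\rho_n,\qquad
\rho_n:=\ii\,\widehat a_n(\eta_n-\Pi\eta_n)+e^{-\ii\phi_n}Z_nh_n .
\end{equation}

\step{Step 3: limits of solutions belong to $\GG(A)$.}
Suppose that $(u_n,h_n)\tauto(u,h)$ along a subsequence. We may assume that $u_n(s)\to u(s)$ in
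$H$ for a.e.\ $s$. It suffices to prove the limit equation in $]s,T[$ for each such $s$. So we
assume that $s=0$ is one of these times. By Lemma~\ref{comp}, $u_n\to u$ in $C^0([0,T];H)$. Since
$R_n\to0$ strongly, \eqref{norms} gives
\begin{equation}\label{small}
\EE(|\zeta_n(0)|^2/\mu)\to0,\qquad Z_nh_n\to0\ \text{ in }L^2(I\times\Sigma).
\end{equation}

Put $b_n=|\eta_n-\Pi\eta_n|=(|\eta_n|-1)^+\le|\zeta_n|$. Multiply \eqref{obs} by the conjugate of
$\eta_n-\Pi\eta_n$ and take real parts. This yields
\[
(2\mu)^{-1}D_t(b_n^2)+b_n^2\le|Z_nh_n|\,b_n .
\]
By \eqref{small}, $b_n\to0$ in $L^2(I\times\Sigma)$. As $\widehat a_n$ is bounded in that space,
$\rho_n\to0$ in $L^1(I\times\Sigma)$.

Let $k\in C^1([0,T];V')$ take its values in the range of some $P_l$. By \eqref{obs}, the function
$d=\eta_n-Q(k)$ satisfies
\[
\mu^{-1}D_td+(1+\ii\widehat{P_nh_n})\,d
=\rho_n+\ii(\widehat k-\widehat{P_nh_n})\,Q(k)-\mu^{-1}D_tQ(k).
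\]
Here $\widehat{P_nh_n}$ is real, $|Q(k)|\le1$ and $|D_tQ(k)|\le|D_t\widehat k|$. Hence
\[
\int_I|d|\,dt\le\frac{|\zeta_n(0)|+2}{\mu}
+\int_I\Big(|\rho_n|+|\widehat k-\widehat{P_nh_n}|+\frac{|D_t\widehat k|}{\mu}\Big)dt .
\]
Taking means, $\limsup_n\|\eta_n-Q(k)\|_{L^1(I\times\Sigma)}\le\|k-h\|_{L^1(I;V')}$. Letting
$k\to h$, we get $\eta_n\to Q(h)$ in $L^1(I\times\Sigma)$. By \eqref{decode}, along a subsequence
$\kappa_n(\eta_n(t))\to h(t)$ for a.e.\ $t$.

The functions $\xi_n=A(P_nu_n,\kappa_n(\eta_n))$ are bounded in $L^2(I;V')$, and
$P_n\xi_n=P_nu_n^*$. Therefore $\xi_n\wto u^*$, and
\[
\int_I\langle\xi_n,P_nu_n\rangle\,dt=\int_I\langle h_n,P_nu_n\rangle\,dt
-\tfrac12|P_nu_n|^2\Big|_0^T\to\int_I\langle u^*,u\rangle\,dt .
\]
Lemma~\ref{closure} gives $u^*=A(u,h)$ a.e.

\step{Step 4: each element of $\GG(A)$ is a limit.}
Let $(u,h)\in\GG(A)$. Choose $k_n=P_nk_n\in C^1([0,T];V')$ such that $k_n\to h$ and
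$\lambda_n^{-1}D_tk_n\to0$ in $L^2(I;V')$. Define $u_n\in\VV$ by
\[
P_nu_n=P_nu,\qquad O_nu_n=0,\qquad\zeta_n=e^{\ii\phi_n}Q(k_n)-1,
\]
and put $h_n=D_tu_n+\alpha_n(u_n)$. Then $\eta_n=Q(k_n)$ and $|\zeta_n|\le2$. By \eqref{norms},
$u_n$ is bounded in $L^2(I;V)$ and converges to $u$ in $C^0([0,T];H)$.

By \eqref{decode}, $\kappa_n(\eta_n)\to h$ in measure. By the continuity of $A$ and dominated
convergence, $a_n\to A(u,h)$ in $L^2(I;V')$. Hence $P_nh_n=P_nD_tu+a_n\to h$. Moreover
$O_nh_n=0$. Since $|\eta_n|\le1$, \eqref{obs} gives
\[
|Z_nh_n|\le\lambda_n^{-1}|D_t\widehat k_n|+|\widehat{P_nh_n}-\widehat k_n|\to0
\qquad\text{in }L^2(I\times\Sigma).
\]
So $h_n\to h$ in $L^2(I;V')$. The equation then bounds $D_tu_n$, and $(u_n,h_n)\tauto(u,h)$.

Finally, at $v=0$ we have $\eta=Q(0)$. If $A(0,0)=0$, then \eqref{decode} and \eqref{alphan} give
$\alpha_n(0)\to0$ in $V'$. Subtracting $\alpha_n(0)$ from $\alpha_n$ does not change the limit.
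\Qed

\section{Application to quasilinear PDEs}\label{sec.pde}

\noindent
In this section $\Omega$ is a bounded domain of $\erre^d$, $H=L^2(\Omega)$ and
$V=W^{1,p}_0(\Omega)$, with $p>\max\{1,2d/(d+2)\}$. The limit operators below are local in time.
We do not claim that they are local in space.

\medskip
(i) Let $\gamma_n(x,t,z,\xi)$ be Borel functions with values in $\erre^d$, such that
\[
\gamma_n\cdot\xi\ge c\,(|\xi|^p+|\gamma_n|^q)-m_0(x,t),\qquad m_0\in L^1(\Omega\times I).
\]
Theorem~\ref{main} applies to the equations
\[
D_tu-\nabla\cdot\gamma_n(x,t,u,\nabla u)=h .
\]
The fluxes may oscillate arbitrarily fast in all four arguments, and forward-backward equations
are included.

\medskip
(ii) Assume in addition that $p>d$, that $\gamma_n$ is continuous and monotone in $\xi$, and that
\[
|\gamma_n(x,t,z,\xi)-\gamma_n(x,t,z',\xi)|\le\omega(|z-z'|)\,(1+|\xi|^{p-1}),
\qquad\omega(0+)=0 .
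\]
Then Theorem~\ref{thr}(i) applies, with $[\cdot]$ equal to the maximum norm. The exact limit is a
pseudo-monotone flow, even if the monotonicity is degenerate. If $\gamma_n$ does not depend on
$z$, the restriction $p>d$ is not needed.

\medskip
(iii) For $p=2$, apply Theorem~\ref{univ} to $A(v,k)=-\Delta v+2k/\max\{1,\|k\|_*\}$. We obtain
equi-coercive semilinear equations $D_tu-\Delta u+B_n(u)=h$, with $B_n(0)=0$. Whenever
$\|h(t)\|_*\le1$ a.e., their solutions converge in $C^0([0,T];L^2(\Omega))$ to the solution of
\[
D_tu-\Delta u=-h
\]
with the same initial value.

\section{Appendix. Closure and existence for pseudo-monotone flows}\label{sec.app}

\noindent
The two lemmas of this section are essentially known. Their method goes back to Landes and
Mustonen \cite{LM} and to Hirano \cite{Hi}.

\begin{lemma}\label{closure}
Let a source-dependent operator $A$ be pseudo-monotone and satisfy \eqref{C}, for a.e.\ $t$. Let
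$u_l,u\in L^p(I;V)$ and $\xi_l\wto\xi$ in $L^q(I;V')$. Assume that for a.e.\ $t$
\[
\xi_l(t)\in A(t,u_l(t),k_l(t)),\qquad u_l(t)\wto u(t)\text{ in }H,\qquad
k_l(t)\to k(t)\text{ in }V',
\]
and that $\limsup_l\int_I\langle\xi_l,u_l-u\rangle\,dt\le0$. Then $\xi\in A(t,u,k)$ a.e.
\end{lemma}

\Proof
Put $d_l=\langle\xi_l,u_l-u\rangle$. By \eqref{C},
\[
d_l\ge\tfrac c2\,W(u_l,\xi_l)-m-C\|u\|^p .
\]
Suppose that $\liminf_ld_l(t)<0$ at a nonexceptional $t$. Along a subsequence that attains this
limit, $(u_l(t),\xi_l(t))$ is bounded in $V\times V'$, and this contradicts \eqref{PM}. So
$d_l^-\to0$ a.e., and in $L^1(I)$ by dominated convergence. Hence $d_l\to0$ in $L^1(I)$, and
a.e.\ along a subsequence.

For a.e.\ $t$ the sequence $\{\xi_l(t)\}$ is then bounded. By \eqref{PM}, its weak cluster points
lie in the closed convex set $A(t,u(t),k(t))$. By Mazur's lemma, for a.e.\ $t$ and all $v\in V$,
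\[
\langle\xi(t),v\rangle\le\limsup_l\,\langle\xi_l(t),v\rangle
\le\sup\{\langle v^*,v\rangle:v^*\in A(t,u(t),k(t))\}.
\]
The Hahn--Banach theorem completes the proof.
\Qed

\begin{lemma}\label{exist}
Let $\alpha\in{\cal A}(c,m)$ be pseudo-monotone, $u^0\in H$ and $h\in L^q(I;V')$. Then there is
$u\in\VV$ with $(u,h)\in\GG(\alpha)$ and $u(0)=u^0$.
\end{lemma}

\Proof
Let $V_l$ be increasing finite-dimensional subspaces whose union is dense in $V$. Define
$P_l:V'\to V_l$ by $(P_lf,v)_H=\langle f,v\rangle$ for all $v\in V_l$. On $V_l$ the mapping
$P_l\alpha(t,\cdot)$ has closed graph and nonempty compact convex values. It is integrably
bounded on bounded sets, and for fixed $v$ it has a measurable selection in $t$.

The existence theorem for upper semicontinuous differential inclusions \cite[Section~5]{De}, the
selection theorem and the estimate \eqref{energy} therefore provide $u_l:[0,T]\to V_l$ and
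measurable $\xi_l\in\alpha(t,u_l)$ with
\[
(u_l(t),v)_H=(u^0,v)_H+\int_0^t\langle h-\xi_l,v\rangle\,ds\qquad\forall v\in V_l .
\]
Moreover $\max_t|u_l(t)|$ and $\int_IW(u_l,\xi_l)$ are bounded. Let $(u,\xi)$ be the weak limit
of a subsequence. Then $u\in\VV$, $D_tu=h-\xi$, $u(0)=u^0$, and $u_l(t)\wto u(t)$ in $H$ for each
$t$. Furthermore
\begin{align*}
\limsup_l\int_I\langle\xi_l,u_l\rangle\,dt
&=\limsup_l\Big(\int_I\langle h,u_l\rangle\,dt+\tfrac12|P_lu^0|^2-\tfrac12|u_l(T)|^2\Big)\\
&\le\int_I\langle\xi,u\rangle\,dt .
\end{align*}
By Lemma~\ref{closure}, $\xi\in\alpha(t,u)$ a.e.
\Qed

\end{document}
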